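\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\norm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\title{\textbf{A short proof of the Butkovsky--Scheutzow ergodic theorems for stochastic functional differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

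\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Butkovsky and Scheutzow on invariant measures and convergence rates for stochastic functional differential equations under the extended Veretennikov--Khasminskii condition. One argument yields both the exponential and the subexponential rate, and it quotes no Harris-type theorem or Harnack inequality. In the subexponential case it also allows unbounded drifts.
\end{abstract}

\section{Introduction}

A non-degenerate diffusion whose drift pushes it towards the origin with a force bounded away from zero is exponentially ergodic \cite{Ver88}. Two phenomena make it difficult to transfer this criterion to stochastic functional differential equations (SFDEs). If the diffusion coefficient depends on the past, then solutions with different initial conditions may have mutually singular laws at all times \cite{Sch05}. Also, a restoring force that acts with a delay may overshoot: the equation $dX(t)=-\lambda X(t-1)\,dt+dW(t)$ has no invariant measure for $\lambda\ge\pi/2$ \cite{KM92}.

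The first difficulty was resolved by Hairer, Mattingly and Scheutzow \cite{HMS11}, whose version of Harris' theorem gives convergence in a Wasserstein metric. Subgeometric versions were obtained in \cite{Bu14,DFM16}. All these results require a Lyapunov function, and this is where the second difficulty appears. Butkovsky and Scheutzow \cite{BS17} constructed Lyapunov functions for sublinear drifts that point inwards on segments of moderate diameter only. We know of no other proof of their theorems. The later work \cite{KS20} weakens the regularity assumptions, but takes the Lyapunov condition as a hypothesis and refers to \cite{BS17} for its verification.

The proof in \cite{BS17} uses two Lyapunov functions, one for each rate, and their analysis takes nine lemmas. The conclusion is then drawn from four outside results: the contraction estimates of \cite{HMS11}, the ergodic theorem of \cite{Bu14}, the Harnack inequality of \cite{WY11}, and a further ergodic theorem for the total variation distance.

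Here a single lemma, Lemma~\ref{L:Lyap}, replaces those nine. We keep the idea of \cite{BS17} that a large diameter should be penalized, but we use a penalty that is switched on by an indicator. On one event, namely that the noise is not too large, the drift points inwards during the whole time step and the final penalty is zero. Furthermore, a tangent line inequality reduces the subexponential case to the exponential one. As a result, the lemma needs It\^o's formula only for $|X|^2$, and no differential inequality.

A reader who accepts the outside results used in \cite{BS17} needs nothing beyond this lemma. However, the parts of them that are actually needed also have short proofs, and we include these. The methods there are adapted from earlier work, which is credited next to each statement.

Section~\ref{S:2} contains the results and compares them with \cite{BS17}. Two examples are given in Section~\ref{S:3}, and Section~\ref{S:4} contains the proofs.

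\section{Main results}\label{S:2}

Let $r>0$, and let $\C:=\C([-r,0],\R^d)$ carry the supremum norm $\|\cdot\|$. Write $X_t(s):=X(t+s)$, $s\in[-r,0]$, and consider the equation
\begin{equation}\label{SFDE}
dX(t)=f(X_t)\,dt+g(X_t)\,dW(t),\quad t\ge0,\qquad X_0=x\in\C.
\end{equation}
Here $f\colon\C\to\R^d$, $g\colon\C\to\R^{d\times m}$, and $W$ is a Brownian motion in $\R^m$. The Frobenius norm is denoted by $\norm{\cdot}$. Our regularity assumption is that of \cite{BS17}.

\begin{Assumption}\label{A:1}
The function $f$ is continuous and maps bounded sets to bounded sets. Each matrix $g(x)$ has a right inverse $g^{-1}(x)$, and $\sup_x\norm{g^{-1}(x)}<\infty$. For some $C>0$,
\begin{equation}\label{onesided}
\langle f(x)-f(y),x(0)-y(0)\rangle_++\norm{g(x)-g(y)}^2\le C\|x-y\|^2,\quad x,y\in\C.
\end{equation}
\end{Assumption}

We take $g^{-1}:=g^\top(gg^\top)^{-1}$, the right inverse of minimal norm, which is continuous. An SFDE whose coefficients are continuous, bounded on bounded sets and satisfy \eqref{onesided} has a unique global strong solution for every initial condition independent of $W$ \cite[Theorems~2.2 and~2.3]{RS10}. Under Assumption~\ref{A:1}, weak solutions of \eqref{SFDE} are unique in law and $(X_t)_{t\ge0}$ is a time-homogeneous Markov process \cite[Theorem~2.1]{KS20}. Let $P_t(x,\cdot)$ be its transition probabilities. Invariant measures are always probability measures.

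For a bounded metric $\varrho$, the Wasserstein distance $W_\varrho(\mu,\nu)$ is the infimum of $\E\varrho(Y,Y')$ over all couplings $(Y,Y')$ of $\mu$ and $\nu$. We put $d_{TV}(\mu,\nu):=\sup_B|\mu(B)-\nu(B)|$ and, for $x,y\in\C$ and $\rho>0$,
\[
d_\rho(x,y):=\frac{\|x-y\|}{\rho}\wedge1,\qquad D(x):=\sup_{s,t\in[-r,0]}|x(s)-x(t)|.
\]

\begin{Assumption}[Recurrence]\label{A:2}
The function $g$ is bounded. There are $\alpha\in(0,1]$, $\beta\in[0,1)$, $C,\sigma,M>0$ and $\kappa\colon\R_+\to\R_+$ such that $|f(x)|\le C(1+\|x\|^\beta)$ on $\C$,
\begin{equation}\label{VK}
\langle f(x),x(0)\rangle\le-\sigma|x(0)|^\alpha\quad\text{if }|x(0)|\ge M\text{ and }D(x)\le\kappa(|x(0)|),
\end{equation}
and $\kappa(z)/\ell(z)\to\infty$ as $z\to\infty$, where
\[
\ell(z):=(1+z)^\beta+\sqrt{(1-\alpha)\log(1+z)}.
\]
\end{Assumption}

\begin{Assumption}[Total variation]\label{A:3}
The function $f$ is Lipschitz, and $g(x)=g_0(x(0))$ for some function $g_0$.
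\end{Assumption}

\begin{Theorem}\label{T:1}
Under Assumptions~\ref{A:1} and~\ref{A:2}, equation \eqref{SFDE} has exactly one invariant measure $\pi$. For all $\rho,\lambda_1>0$ there are $C,\lambda_2>0$ such that
\begin{equation}\label{rate}
W_{d_\rho}(P_t(x,\cdot),\pi)\le Ce^{\lambda_1\|x\|^\alpha}e^{-\lambda_2t^{\alpha/(2-\alpha)}},\quad x\in\C,\ t\ge0.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T:2}
Under Assumptions~\ref{A:1}--\ref{A:3}, bound \eqref{rate} also holds with $d_{TV}$ in place of $W_{d_\rho}$.
\end{Theorem}

These statements contain both main theorems of \cite{BS17}. For $\alpha=1$, Assumption~\ref{A:2} is the hypothesis of the exponential theorem \cite[Theorem~2.1]{BS17}. The prefactor there is $e^{\lambda_1|x(0)|+D(x)}$ for some $\lambda_1$, and we obtain it with $\lambda_1=1$ since $\|x\|\le|x(0)|+D(x)$. For $\alpha<1$ and $\beta=0$, Assumption~\ref{A:2} is the hypothesis of the subexponential theorem \cite[Theorem~2.2]{BS17}. The prefactor there is $e^{\lambda_1|x(0)|^\alpha+\lambda_1D(x)^2}$, and we obtain it since $\|x\|^\alpha\le|x(0)|^\alpha+D(x)^2+1$. The case $\alpha<1$, $\beta>0$ is not treated in \cite{BS17}.

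\medskip
\textbf{Convention on constants.} The letters $C$ and $c$ stand for positive constants that may differ between occurrences. They never depend on initial conditions, on time, or on test functions.

\section{Examples}\label{S:3}

In both examples $g$ is bounded and satisfies Assumption~\ref{A:1}, the drift is Lipschitz, and $\kappa(z):=z/2$.

\begin{Example}[{\cite[Example~3.1]{BS17}}]
Let $d=1$, $\gamma\in(-1,1)$ and $f(x)=b(x(-r))$, where $b$ is smooth and $b(z)=-|z|^\gamma\sign z$ for $|z|\ge1$. If $|x(0)|\ge2$ and $D(x)\le|x(0)|/2$, then $x(-r)/x(0)\in[1/2,2]$, so $f(x)x(0)\le-|x(0)|^{1+\gamma}/2$. Theorem~\ref{T:1} applies with $\alpha=1\wedge(1+\gamma)$ and $\beta=\gamma\vee0$.
\end{Example}

\begin{Example}
Let $d=2$ and $\alpha,\beta\in(0,1)$. Write $v^\perp$ for the rotation of $v$ by $\pi/2$, and put
\[
f(x):=-\frac{x(-r)}{(1+|x(-r)|^2)^{1-\alpha/2}}+\frac{x(0)^\perp}{(1+|x(0)|^2)^{(1-\beta)/2}}.
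\]
If $|x(0)|\ge1$ and $D(x)\le|x(0)|/2$, then $\langle x(-r),x(0)\rangle\ge|x(0)|^2/2$ and $1+|x(-r)|^2\le4|x(0)|^2$. Hence \eqref{VK} holds with $\sigma=1/8$, and Theorem~\ref{T:1} applies. Neither theorem of \cite{BS17} does, because $f$ is unbounded while its radial component on constant segments vanishes at infinity.
\end{Example}

For counterexamples showing that the condition $\kappa(z)z^{-\beta}\to\infty$ and the restriction on $g$ in Assumption~\ref{A:3} cannot be dropped, see \cite[Section~3]{BS17}.

\section{Proofs of Theorems~\ref{T:1} and~\ref{T:2}}\label{S:4}

Assumptions~\ref{A:1} and~\ref{A:2} are in force from now on. A linear time change preserves all the assumptions, so we take $r=1$. We work with the time step $2$.

\subsection{General tools}

Let $(E,\varrho)$ be a complete separable metric space with $\varrho\le1$. We use three standard facts \cite[Remark~6.5, Theorems~6.9 and~6.18, Corollary~5.22]{Vi09}. First, $W_\varrho(\mu,\nu)$ is the supremum of $\mu(\phi)-\nu(\phi)$ over $1$-Lipschitz functions $\phi\colon E\to[0,1]$; in particular, it is convex in each argument. Second, $W_\varrho$ is a complete metric for weak convergence. Third, optimal couplings exist and can be chosen measurably in $(\mu,\nu)$.

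The next proposition is a special case of results in \cite{Bu14,DFM16}. As in \cite{DFM16}, we count the visits of an optimally coupled pair to a level set of $V$. For the rates needed here, one maximal inequality controls this number.

\begin{Proposition}\label{P:Harris}
Let $P$ be a Markov kernel on $E$, let $V\colon E\to[1,\infty)$ be measurable, and suppose that for some $p\ge0$ and $c_0,C_0>0$
\begin{equation}\label{Lyap}
PV\le V-c_0V(1+\log V)^{-p}+C_0.
\end{equation}
Suppose also that for every $R$ there is $\gamma\in(0,1)$ such that
\begin{equation}\label{contr}
W_\varrho(P(x,\cdot),P(y,\cdot))\le\gamma\varrho(x,y)\quad\text{if }V(x)+V(y)\le R.
\end{equation}
Then $P$ has an invariant measure $\pi$, and with $a:=1/(1+p)$ we have
\[
W_\varrho(P^n(x,\cdot),\pi)\le CV(x)e^{-cn^a},\quad x\in E,\ n\ge0.
\]
\end{Proposition}

\begin{proof}
Let $(Y_n,Y_n')$ be the Markov chain that starts at $(x,y)$ and uses an optimal coupling at each step, and let $(\F_n)$ be its filtration. Put $v_n:=V(Y_n)+V(Y_n')\ge2$ and $q_n:=\frac{c_0}2(1+\log v_n)^{-p}$. Choose $R$ so that $\frac{c_0}2v(1+\log v)^{-p}\ge2C_0$ for $v>R$. By \eqref{Lyap},
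\[
\E(v_{n+1}|\F_n)\le v_n(1-2q_n)+2C_0\le v_n\exp\bigl(-q_n+C_0\I_{\{v_n\le R\}}\bigr).
\]
Let $N_n:=\#\{0\le j<n:v_j\le R\}$, and take $\gamma$ from \eqref{contr}. Note that \eqref{contr} holds for all $x,y$ if $\gamma$ is replaced by $1$. Therefore
\[
S_n:=v_n\exp\Bigl(\sum_{j<n}q_j-C_0N_n\Bigr)\qquad\text{and}\qquad\gamma^{-N_n}\varrho(Y_n,Y_n')
\]
are nonnegative supermartingales.

Fix $n\ge2/c_0$, put $L:=(c_0n/2)^a$, and define $k\ge0$ by $L=1+(1+C_0)k$. Suppose that $N_n\le k$ and $\max_{j\le n}S_j\le e^k$. Then $1+\log v_j\le L$ for all $j\le n$, so $\sum_{j<n}q_j\ge(c_0n/2)L^{-p}=L$. This gives $\log S_n\ge L-C_0k>k$, a contradiction. Hence $\P(N_n\le k)\le v_0e^{-k}$ by the maximal inequality. The second supermartingale gives $\E[\varrho(Y_n,Y_n');N_n>k]\le\gamma^k$. Thus
\begin{equation}\label{twopoint}
W_\varrho(P^n(x,\cdot),P^n(y,\cdot))\le v_0e^{-k}+\gamma^k\le C(V(x)+V(y))e^{-cn^a}.
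\end{equation}
After enlarging $C$, the final bound holds for all $n\ge0$.

Integrating \eqref{twopoint} against $P(x,dy)$ yields $W_\varrho(P^n(x,\cdot),P^{n+1}(x,\cdot))\le CV(x)e^{-cn^a}$. Summing over $n$, we see that $P^n(x,\cdot)$ converges at the stated rate, with a smaller $c$. By \eqref{twopoint}, the limit $\pi$ does not depend on $x$. It is invariant because $P$ preserves the class of $1$-Lipschitz functions.
\end{proof}

To verify \eqref{contr} we steer one solution towards another. The cost of the steering is given by the usual Girsanov argument behind log-Harnack inequalities, cf.\ \cite{Wa11}.

\begin{Lemma}\label{L:Girs}
Let $u$ be progressively measurable with $\E\int_0^2|u|^2dt<\infty$. Let $Y$ be a continuous adapted process with $Y_0=y$ and
\begin{equation}\label{controlled}
dY(t)=\bigl(f(Y_t)+u(t)\bigr)\,dt+g(Y_t)\,dW(t),\quad t\in[0,2].
\end{equation}
Then for all measurable $\phi\colon\C\to[0,1]$ and all $s>0$,
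\[
\E\phi(Y_2)\le\frac{e^s-1}{s}P_2\phi(y)+\frac Cs\,\E\int_0^2|u|^2dt,
\]
where $C=\frac12\sup_x\norm{g^{-1}(x)}^2$.
\end{Lemma}

\begin{proof}
Put $v(t):=g^{-1}(Y_t)u(t)$, and assume first that $\int_0^2|v|^2dt$ is bounded. Girsanov's theorem, uniqueness in law and Jensen's inequality give
\begin{align*}
\log P_2e^{s\phi}(y)&=\log\E\exp\Bigl(s\phi(Y_2)-\int_0^2\langle v,dW\rangle-\frac12\int_0^2|v|^2dt\Bigr)\\
&\ge s\,\E\phi(Y_2)-\frac12\E\int_0^2|v|^2dt.
\end{align*}
Since $e^{s\phi}\le1+(e^s-1)\phi$, the left-hand side is at most $(e^s-1)P_2\phi(y)$, and the claim follows.

In general, let $\tau_n:=2\wedge\inf\{t:\int_0^t|v|^2\ge n\}$. Apply the above to the process that equals $Y$ up to $\tau_n$ and solves \eqref{SFDE} afterwards. Then let $n\to\infty$, noting that $\P(\tau_n<2)\to0$.
\end{proof}

The following is a form of the asymptotic log-Harnack inequality of \cite{Xu11,BWY19}. The control comes from \cite{HMS11}, and a direct energy estimate takes the place of \cite[Lemma~3.6]{HMS11}. Lipschitz constants $\Lip(\phi)$ refer to the norm $\|\cdot\|$.

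\begin{Lemma}\label{L:Harnack}
For every $\eps>0$ there is $K_\eps>0$ such that for all $x,y\in\C$, $s>0$ and Lipschitz $\phi\colon\C\to[0,1]$,
\begin{equation}\label{Harnack}
P_2\phi(x)\le\frac{e^s-1}{s}P_2\phi(y)+\frac{K_\eps}s\|x-y\|^2+\eps\Lip(\phi)\|x-y\|.
\end{equation}
\end{Lemma}

\begin{proof}
Let $(X,Y)$ solve \eqref{SFDE} and \eqref{controlled} with $u:=\Lambda Z$, where $Z:=X-Y$ and $\Lambda>0$. The coefficients of this system are continuous, satisfy a condition of the form \eqref{onesided}, and grow at most linearly. So the solution exists, and its supremum over $[0,2]$ has all moments. Constants $C,C_1$ below do not depend on $\Lambda$. By It\^o's formula and \eqref{onesided},
\[
d|Z(t)|^4\le\bigl(-4\Lambda|Z(t)|^4+C|Z(t)|^2\|Z_t\|^2\bigr)dt+dN(t),
\]
where $N$ is a martingale with $N(0)=0$ and $d\langle N\rangle_t\le C|Z(t)|^6\|Z_t\|^2dt$. Put
\[
S:=\sup_{[-1,2]}|Z|^4,\qquad I:=\int_0^2|Z|^4dt,\qquad J:=C\sqrt{2SI}+2\sup_{[0,2]}|N|.
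\]
Then
\begin{equation}\label{energy}
|Z(t_2)|^4+4\Lambda\int_{t_1}^{t_2}|Z|^4dt\le|Z(t_1)|^4+J,\quad0\le t_1\le t_2\le2.
\end{equation}
Taking $t_1=0$, we see that both $S$ and $4\Lambda I$ are at most $\|x-y\|^4+J$. Since $\langle N\rangle_2\le CSI$, the Burkholder--Davis--Gundy inequality gives
\[
\E J\le C_1\E\sqrt{SI}\le\frac{C_1}{2\sqrt\Lambda}\bigl(\|x-y\|^4+\E J\bigr).
\]
For $\Lambda\ge C_1^2$ it follows that $\E J\le C_1\Lambda^{-1/2}\|x-y\|^4$ and $\E I\le\|x-y\|^4/(2\Lambda)$. Averaging \eqref{energy} over $t_1\in[0,1]$ yields $\|Z_2\|^4\le I+J$. Hence, for $\Lambda=\Lambda(\eps)$ large enough,
\[
\E\|Z_2\|\le\eps\|x-y\|,\qquad\E\int_0^2|u|^2dt\le\Lambda^2\sqrt{2\E I}\le\Lambda^{3/2}\|x-y\|^2.
\]
Now combine $P_2\phi(x)\le\E\phi(Y_2)+\Lip(\phi)\E\|Z_2\|$ with Lemma~\ref{L:Girs}.
\end{proof}

As in the proof of \cite[Theorem~2.1]{BWY19}, we use this inequality with small $s$ for close points and with large $s$ for distant ones. Other ways of passing from a controlled pair to a contraction can be found in \cite{HMS11,BKS20,KS20}.

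\begin{Lemma}\label{L:contr}
There is $\delta\in(0,1)$ with the following property: for every $L>0$ there is $\gamma\in(0,1)$ such that
\[
W_{d_\delta}(P_2(x,\cdot),P_2(y,\cdot))\le\gamma d_\delta(x,y)\quad\text{if }\|x-y\|\le L.
\]
\end{Lemma}

\begin{proof}
Put $\delta:=1/(4+4K_{1/4})$. Let $\phi\colon\C\to[0,1]$ be $1$-Lipschitz for $d_\delta$, so that $\Lip(\phi)\le1/\delta$. If $0<\|x-y\|<\delta$, take $\eps=1/4$ and $s=\|x-y\|$ in \eqref{Harnack}. Since $(e^s-1)/s\le1+s$ for $s\le1$,
\[
P_2\phi(x)-P_2\phi(y)\le\Bigl(1+K_{1/4}+\frac1{4\delta}\Bigr)\|x-y\|=\frac12d_\delta(x,y).
\]
If $\delta\le\|x-y\|\le L$, then $d_\delta(x,y)=1$. Taking $\eps=\delta/(4L)$ and $s=4K_\eps L^2$, we get $P_2\phi(x)\le BP_2\phi(y)+1/2$ with $B:=(e^s-1)/s\ge1$. Therefore
\[
P_2\phi(x)-P_2\phi(y)\le\Bigl(1-\frac1B\Bigr)P_2\phi(x)+\frac1{2B}\le1-\frac1{2B}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:1}}

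We may assume that $\sigma\le1$. Fix $G\ge1$ with $\norm{g}\le G$, and put $\lambda:=\sigma/(16G^2)$. Our Lyapunov function is
\[
V:=\exp(\lambda U^\alpha),\qquad U(x):=|x(0)|+D(x)\,\I_{\{D(x)>A\ell(|x(0)|)\}},
\]
where $A$ is a large constant. The sets $\{U\le R\}$, and hence the sets $\{V\le R\}$, are bounded in $\C$. The function $\ell\ge1$ is nondecreasing and concave, so $\ell(z/2)\ge\ell(z)/2$. Also, $\ell(z)/z\to0$ as $z\to\infty$.

In the next proof, the pathwise bound \eqref{Delta} and the distinction between large and small diameters follow \cite{BS17}. Exponentiating a function with negative drift and light-tailed increments is a classical device, see \cite{Ha82,DFMS04}.

\begin{Lemma}\label{L:Lyap}
If $A$ is large enough, then $P=P_2$ and $V$ satisfy \eqref{Lyap} with $p=2(1-\alpha)/\alpha$. Moreover,
\begin{equation}\label{short}
P_tV(x)\le Ce^{C\|x\|^\alpha},\quad x\in\C,\ t\in[0,2].
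\end{equation}
\end{Lemma}

\begin{proof}
Let $X_0=x$, and put $z:=|x(0)|$, $h:=A\ell(z)$,
\[
\Delta:=\sup_{t\in[0,2]}|X(t)-x(0)|,\qquad\xi:=\sup_{t\in[0,2]}\Bigl|\int_0^tg(X_s)\,dW(s)\Bigr|.
\]
For $t\in[0,2]$ we have
\begin{equation}\label{diam}
D(X_t)\le D(x)+2\Delta,\qquad D(X_2)\le2\Delta,\qquad U(X_2)\le z+3\Delta.
\end{equation}
Since $\|X_t\|\le z+D(x)+\Delta$ and $\beta<1$, the growth bound on $f$ gives
\[
\Delta\le C\ell(z)+C(D(x)+\Delta)^\beta+\xi\le K\ell(z)+\frac{D(x)+\Delta}{13}+\xi,
\]
where $K$ depends only on that bound. Thus, for $A\ge13K$,
\begin{equation}\label{Delta}
\Delta\le\frac{h+D(x)}{12}+2\xi.
\end{equation}

The exponential martingale inequality gives $\P(\xi>s)\le2d\,e^{-s^2/(4dG^2)}$. Hence $\E e^{6\xi}\le C$ and $\E[e^{18\xi};\xi>s]\le Ce^{-cs^2}$, with constants that depend only on $d$ and $G$. Put $\eta:=\lambda\alpha\sigma/4$. Since $h^2\ge A^2(1+(1-\alpha)\log(1+z))$, we can fix $A\ge13K$, independent of $x$, such that
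\begin{equation}\label{choiceA}
\E e^{6\xi}\le e^{A/2-1},\qquad\text{and}\qquad\E\bigl[e^{18\xi};\xi>h/24\bigr]\le\frac\eta4z^{2\alpha-2}\ \text{ if }z\ge1.
\end{equation}
By \eqref{diam} and \eqref{Delta}, $U(X_t)\le C(1+\|x\|)+6\xi$ for $t\in[0,2]$. This proves \eqref{short}.

We claim that for some $R\ge1$
\begin{equation}\label{claim}
\frac{P_2V(x)}{V(x)}\le1-\frac\eta4U(x)^{2\alpha-2}\quad\text{if }U(x)\ge R.
\end{equation}
This implies \eqref{Lyap}, because $U^{2\alpha-2}\ge\lambda^p(1+\log V)^{-p}$, while $V$ and $P_2V$ are bounded on $\{U\le R\}$ by \eqref{short}.

Let $U(x)\ge1$. The concave function $s\mapsto s^\alpha$ lies below its tangent at $U(x)$, so
\begin{equation}\label{tangent}
\frac{P_2V(x)}{V(x)}\le\E e^{\theta(U(X_2)-U(x))},\qquad\theta:=\lambda\alpha U(x)^{\alpha-1}\in(0,1].
\end{equation}

\emph{Large diameter: $D(x)>h$.} By \eqref{diam} and \eqref{Delta},
\[
U(X_2)-U(x)\le3\Delta-D(x)\le6\xi-D(x)/2\le6\xi-A/2.
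\]
By Jensen's inequality and \eqref{choiceA}, the expectation in \eqref{tangent} is at most $e^{-\theta}\le1-\theta/2$. This gives \eqref{claim}.

\emph{Small diameter: $D(x)\le h$.} Now $U(x)=z$. Choose $R\ge1\vee2M$ so large that $3A\ell\le\kappa$ on $[R/2,\infty)$, and that $z\ge R$ implies $h\le2z$ and $G^2\le\sigma z^\alpha/2$. Let $z\ge R$, and consider the event $\Gamma:=\{\xi\le h/24\}$.

On $\Gamma$ we have $\Delta\le h/4\le z/2$. So for $t\in[0,2]$ we get $z/2\le|X(t)|\le2z$ and $A\ell(|X(t)|)\ge h/2$. By \eqref{diam},
\[
D(X_2)\le h/2\le A\ell(|X(2)|),\qquad D(X_t)\le3h/2\le\kappa(|X(t)|).
\]
The first bound says that $U(X_2)=|X(2)|$. The second one and \eqref{VK} give $\langle f(X_t),X(t)\rangle\le-\sigma z^\alpha/2$ for all $t\in[0,2]$. It\^o's formula for $|X|^2$ now shows that on $\Gamma$
\[
U(X_2)-z\le\frac{|X(2)|^2-z^2}{2z}\le-\sigma z^{\alpha-1}+\frac{G^2}z+N\le-\frac\sigma2z^{\alpha-1}+N,
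\]
where $N:=z^{-1}\int_0^2\I_{\{|X(t)|\le2z\}}\langle X(t),g(X_t)\,dW(t)\rangle$. This integral has quadratic variation at most $8G^2$, so $\E e^{\theta N}\le e^{4G^2\theta^2}$. By the choice of $\lambda$ we have $4G^2\theta\le\sigma z^{\alpha-1}/4$, and therefore
\[
\E\bigl[e^{\theta(U(X_2)-z)};\Gamma\bigr]\le e^{-\theta\sigma z^{\alpha-1}/4}=e^{-\eta z^{2\alpha-2}}\le1-\frac\eta2z^{2\alpha-2}.
\]

Outside $\Gamma$, bound \eqref{Delta} gives $\Delta\le6\xi$, so $U(X_2)-z\le18\xi$. By \eqref{choiceA}, this part contributes at most $\frac\eta4z^{2\alpha-2}$ to \eqref{tangent}. Adding the two parts proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
By Lemmas~\ref{L:contr} and~\ref{L:Lyap}, Proposition~\ref{P:Harris} applies to $P_2$ on $(\C,d_\delta)$ with $a=\alpha/(2-\alpha)$. Let $\pi$ be the measure it provides. For $t=2n+s$ with $s\in[0,2)$, convexity and \eqref{short} give
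\begin{align*}
W_{d_\delta}(P_t(x,\cdot),\pi)&\le\int W_{d_\delta}(P_{2n}(y,\cdot),\pi)\,P_s(x,dy)\\
&\le CP_sV(x)e^{-cn^a}\le Ce^{C\|x\|^\alpha-ct^a}.
\end{align*}
The left-hand side is at most $1$, so we may raise the right-hand side to any power in $(0,1]$. This makes the coefficient of $\|x\|^\alpha$ at most $\lambda_1$. Since $d_\rho\le(1\vee(\delta/\rho))d_\delta$, we obtain \eqref{rate}.

In particular, $\mu P_t\to\pi$ weakly for every probability measure $\mu$. Hence no measure other than $\pi$ can be invariant. Finally, $\pi P_s=\pi P_{2n+s}\to\pi$ as $n\to\infty$, so $\pi P_s=\pi$ for all $s\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:2}}

We make two solutions meet at time $1$ by a drift that is singular at that time, as in \cite{Wa11,WY11}. Writing their difference as $(1-t)\zeta(t)$ removes the singularity.

\begin{proof}[Proof of Theorem~\ref{T:2}]
Let $X$ solve \eqref{SFDE}, let $y\in\C$, and consider on $[0,1]$ the equation
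\[
d\zeta(t)=\frac{g_0(X(t))-g_0\bigl(X(t)-(1-t)\zeta(t)\bigr)}{1-t}\,dW(t),\qquad\zeta(0)=x(0)-y(0),
\]
with the coefficient set to $0$ at $t=1$. This coefficient vanishes at $\zeta=0$. By \eqref{onesided}, it is Lipschitz in $\zeta$ uniformly in $(t,\omega)$. So the equation has a solution, and $\E\sup_{[0,1]}|\zeta|^2\le C\|x-y\|^2$ by the inequalities of Doob and Gronwall.

Put $Y_0:=y$, $Y(t):=X(t)-(1-t)\zeta(t)$ on $[0,1]$, and $Y(t):=X(t)$ on $[1,2]$. Then $Y_2=X_2$. By the product rule, $Y$ satisfies \eqref{controlled} with
\[
u(t)=f(X_t)-f(Y_t)+\zeta(t)\I_{\{t<1\}}.
\]
Since $f$ is Lipschitz, $\E\int_0^2|u|^2dt\le C\|x-y\|^2$. For $0<\|x-y\|\le1$, Lemma~\ref{L:Girs} with $\phi=\I_B$ and $s=\|x-y\|$ gives
\[
P_2(x,B)-P_2(y,B)\le C\|x-y\|
\]
for every Borel set $B\subset\C$. Thus the functions $P_2(\cdot,B)$ are Lipschitz for $d_1$, uniformly in $B$. Since $\pi P_2=\pi$, it follows that
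\[
d_{TV}(P_{t+2}(x,\cdot),\pi)\le CW_{d_1}(P_t(x,\cdot),\pi),\quad t\ge0.
\]
Theorem~\ref{T:1} now gives the required bound at all times $t\ge2$. For $t<2$ it holds because $d_{TV}\le1$.
\end{proof}

\end{document}
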